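\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bM{\mathbb{M}}
\newcommand\bN{\mathbb{N}}
\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\cF{\mathcal{F}}
\newcommand\cS{\mathcal{S}}
\newcommand\frl{(-\Delta)^{\sigma/2}}

\begin{document}

\title[Nonlocal equations with Dini continuous kernels]{A short proof of Sobolev regularity for nonlocal equations with Dini continuous kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ryu recently proved maximal $L_p$-regularity and unique solvability for $L_Ku-\lambda u=f$ in $\bR^d$, where $L_K$ is a nonlocal operator of order $\sigma\in(0,2)$ whose kernel $K(x,y)$ is Dini continuous in $x$ and only measurable in $y$.
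We give a short proof of the full theorem, for all $A_p$ weights and with constants that stay bounded as $\sigma\to2$.
The equation is inverted at each point and on each dyadic frequency block by a Neumann series.
The proof needs no spatial localization, no commutator estimates, and no prior $L_p$ theory for kernels independent of $x$.
We also give a brief proof of the accompanying counterexample with a uniformly continuous kernel.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq1$ and $\sigma\in(0,2)$. Our subject is the equation
\begin{equation} \label{eq_main}
L_Ku-\lambda u=f \quad \text{in } \bR^d
\end{equation}
for the nondivergence form operator
\begin{equation} \label{eq_op}
\begin{gathered}
L_Ku(x):=\int_{\bR^d}\delta_yu(x)K(x,y)\frac{dy}{|y|^{d+\sigma}},
\\
\delta_yu(x):=u(x+y)-u(x)-y^{(\sigma)}\cdot\nabla u(x).
\end{gathered}
\end{equation}
The vector $y^{(\sigma)}$ equals $0$ if $\sigma<1$, $y1_{\{|y|<1\}}$ if $\sigma=1$, and $y$ if $\sigma>1$.
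Operators of this form describe jump processes whose jump rates depend on the current position.

Suppose that $K$ is bounded, nondegenerate, and Dini continuous in $x$ uniformly in $y$.
Ryu \cite{Ryu26} proved that, for large $\lambda$, equation \eqref{eq_main} is uniquely solvable in the Bessel potential space $H^\sigma_{p,w}$ for every $p\in(1,\infty)$ and $w\in A_p$, with
\begin{equation*}
\|\frl u\|_{L_{p,w}}+\lambda\|u\|_{L_{p,w}}\leq N\|f\|_{L_{p,w}}.
\end{equation*}
Our purpose is to give a short proof of this theorem.

For kernels that are independent of $x$ and measurable in $y$, the $L_p$ theory is due to Dong and Kim \cite{DK12}, and weighted parabolic estimates are due to Dong and Liu \cite{DL23}.
Kernels that are H\"older continuous in $x$ were treated in \cite{MP14} for large $p$ and in \cite{DJK23} for all $p$.
Liu \cite{L26} showed that, unlike in the second-order case, uniform continuity is not enough.

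We know of two proofs that go below H\"older continuity.
Ryu freezes the kernel on a sequence of grids adapted to the length of the jumps and sums a telescoping series.
Dong, Jung, and Kim \cite{DJK26}, in the work closest to ours, bound $L_K$ by a short paraproduct argument and reach the sharp square-Dini condition.
They use a stronger ellipticity assumption than Ryu and do not track the constants as $\sigma\to2$.
To solve the equation, both papers derive the weighted estimate for kernels independent of $x$ from the parabolic theory of \cite{DL23}.
Both then localize in space, which calls for commutator estimates with separate treatments of different ranges of $\sigma$.

We keep the paraproduct of \cite{DJK26} and remove both of these steps.
Let $\Delta_j$ be the Littlewood--Paley projections. For a nondegenerate kernel $k=k(y)$ we show that
\begin{equation} \label{intro_key}
\Delta_j\frl u=G*(\lambda-L_k)u, \qquad |G(z)|\leq N2^{jd}(1+2^j|z|)^{-d-\sigma}.
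\end{equation}
The symbol of $L_k$ is not smooth, so integration by parts alone does not give this decay.
However, the roughness comes only from the long jumps, which have small total mass and can be handled by a Neumann series.
Since \eqref{intro_key} holds pointwise, we may apply it at each point $x$ with the kernel $k=K(x,\cdot)$ of that point.
As $G$ is concentrated at scale $2^{-j}$, the freezing error is small for large $j$, and the a priori estimate follows by summing over $j$.
Apart from textbook facts, we quote only the weighted Mikhlin and Fefferman--Stein inequalities.

Several ingredients have earlier sources.
The splitting in Lemma \ref{lem_para} is the one used in \cite{DJK26}, and we claim no novelty for it.
For pseudodifferential operators, this splitting and the square-Dini condition go back to Coifman and Meyer \cite{CM78}; see \cite{Y86} for weights.
The series in Lemma \ref{lem_key} follows Newman's proof of Wiener's $1/f$ theorem \cite{N75}, and a similar series was used for L\'evy operators in \cite{GK23}.
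Norm estimates on a single frequency block, which lead to Besov and H\"older regularity, appear in \cite{CZZ21,LZ22}.
Our contribution is the pointwise form \eqref{intro_key} and its use in place of localization.

Section \ref{sec_main} states the results, and Section \ref{sec_aux} recalls the weighted inequalities.
Section \ref{sec_analysis} contains \eqref{intro_key} and the paraproduct, and Section \ref{sec_proof} completes the proof.
Section \ref{sec_counter}, which is not needed for the main theorem, treats the counterexample.

\section{Main results} \label{sec_main}

\subsection{Notation and function spaces}

We write $B_r$ for the open ball of radius $r$ about the origin, $\hat f(\xi)=\cF f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, $\check f=\cF^{-1}f$, and $m(D)f=\cF^{-1}[m\hat f]$.
The \emph{spectrum} of $f$ is the support of $\hat f$.
The centered Hardy--Littlewood maximal operator is denoted by $\bM$.

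Throughout, $p\in(1,\infty)$ and $w$ is a weight with
\begin{equation*}
[w]_{A_p}:=\sup_{B}\Big(\frac1{|B|}\int_Bw\,dx\Big)\Big(\frac1{|B|}\int_Bw^{-1/(p-1)}dx\Big)^{p-1}\leq K_0,
\end{equation*}
where $B$ ranges over all balls.
Let $L_{p,w}:=L_p(\bR^d,w\,dx)$ and $H^\sigma_{p,w}:=(1-\Delta)^{-\sigma/2}L_{p,w}$, with the norm $\|u\|_{H^\sigma_{p,w}}:=\|(1-\Delta)^{\sigma/2}u\|_{L_{p,w}}$.
The subscript $w$ is dropped when $w=1$.
For functions and for sequences of functions we abbreviate
\begin{equation*}
\|f\|:=\|f\|_{L_{p,w}}, \qquad \|(f_j)\|:=\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_{L_{p,w}}.
\end{equation*}

The Schwartz space $\cS$ embeds continuously and densely in $L_{p,w}$.
It does so in $H^\sigma_{p,w}$ as well, because $(1-\Delta)^{\sigma/2}$ is an automorphism of $\cS$.
Both $C_c^\infty$ and $\cS_c:=\{u:\hat u\in C_c^\infty\}$ are dense in $\cS$, and hence in $H^\sigma_{p,w}$.
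By Taylor's formula,
\begin{equation} \label{eq_crude}
\int_{\bR^d}\|\delta_yu\|_{L_r}\frac{dy}{|y|^{d+\sigma}}\leq N(d,\sigma)\|u\|_{W^2_r}, \qquad u\in\cS,\quad 1\leq r\leq\infty.
\end{equation}
So for bounded measurable $K$, formula \eqref{eq_op} defines a continuous map from $\cS$ to $L_1\cap L_\infty$.
On $H^\sigma_{p,w}$, as usual, $L_K$ means the continuous extension of this map, which exists by Theorem \ref{thm_bound}.

\subsection{Nonlocal equations with Dini continuous kernels}

The kernel $K$ is measurable, and the hypotheses are those of \cite{Ryu26}.

\begin{assumption} \label{as_bound}
For some $\Lambda>0$, we have $0\leq K\leq(2-\sigma)\Lambda$. When $\sigma=1$, each $k=K(x,\cdot)$ also satisfies
\begin{equation} \label{eq_cancel}
\int_{r<|y|<R}y\,k(y)\frac{dy}{|y|^{d+1}}=0 \quad \text{for all } 0<r<R<\infty.
\end{equation}
\end{assumption}

\begin{assumption} \label{as_nonde}
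For some $\nu>0$ and all $x,\xi\in\bR^d$,
\begin{equation*}
\int_{|\xi\cdot y|\leq1}|\xi\cdot y|^2K(x,y)\frac{dy}{|y|^{d+\sigma}}\geq\nu|\xi|^\sigma.
\end{equation*}
\end{assumption}

\begin{assumption} \label{as_dini}
There is a nondecreasing $\omega:(0,1]\to[0,\infty)$ with $N_\omega:=\int_0^1\omega(r)r^{-1}dr<\infty$ such that
\begin{equation*}
|K(x,y)-K(z,y)|\leq(2-\sigma)\omega(|x-z|) \quad \text{whenever } 0<|x-z|\leq1.
\end{equation*}
\end{assumption}

Dependence of a constant on $\widetilde\sigma$ means that it is uniform over one of the ranges
\begin{equation*}
0<\sigma_0\leq\sigma\leq\sigma_1<1, \qquad \sigma=\sigma_0=1, \qquad 1<\sigma_0\leq\sigma<2,
\end{equation*}
and depends on $\sigma_0$ and, in the first range, on $\sigma_1$.
The next two theorems are the main results of \cite{Ryu26}.

\begin{theorem} \label{thm_bound}
Under Assumptions \ref{as_bound} and \ref{as_dini}, $L_K$ extends to a bounded operator from $H^\sigma_{p,w}$ to $L_{p,w}$, and
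\begin{equation} \label{est_bound}
\|L_Ku\|_{L_{p,w}}\leq N(\Lambda+N_\omega)\|u\|_{H^\sigma_{p,w}}
\end{equation}
with $N=N(d,p,K_0,\widetilde\sigma)$.
\end{theorem}

\begin{theorem} \label{thm_dini}
Under Assumptions \ref{as_bound}, \ref{as_nonde}, and \ref{as_dini}, there are positive constants $N=N(d,p,K_0,\nu,\Lambda,\widetilde\sigma)$ and $\lambda_0=\lambda_0(d,p,K_0,\nu,\Lambda,\widetilde\sigma,\omega)$ with the following property.
For every $\lambda\geq\lambda_0$ and $f\in L_{p,w}$, equation \eqref{eq_main} has exactly one solution $u\in H^\sigma_{p,w}$, and
\begin{equation} \label{est_main}
\|\frl u\|_{L_{p,w}}+\lambda\|u\|_{L_{p,w}}\leq N\|f\|_{L_{p,w}}.
\end{equation}
\end{theorem}

\begin{remark}
The modulus enters the proofs only through
\begin{equation} \label{eq_Omega}
\Omega_J:=\Big(\sum_{j>J}\omega(2^{-j})^2\Big)^{1/2}, \qquad J\geq0.
\end{equation}
By monotonicity, $\Omega_0\leq\sum_{j\geq1}\omega(2^{-j})\leq N_\omega/\log2$, and so $\Omega_J\to0$ as $J\to\infty$.
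Likewise $\Omega_0^2\log 2\leq\int_0^1\omega(r)^2r^{-1}dr$.
Hence both theorems remain true under the square-Dini condition of \cite{DJK26}, with $N_\omega$ replaced by $(\int_0^1\omega(r)^2r^{-1}dr)^{1/2}$.
\end{remark}

\subsection{Failure under uniform continuity}

The remaining theorem of \cite{Ryu26}, which adapts \cite{L26}, also has a brief proof in this framework.

\begin{theorem} \label{thm_counter}
Given $d\geq1$ and $\sigma\in(0,2)$, there is a kernel $K$, uniformly continuous on $\bR^d\times\bR^d$ and satisfying Assumptions \ref{as_bound} and \ref{as_nonde}, with the following property.
For any $p\in(1,\infty)$, $\lambda\geq0$, and $N<\infty$, each of the inequalities
\begin{gather}
\|L_Ku\|_{L_p}\leq N\|u\|_{H^\sigma_p}, \label{fail_bound}
\\
\|\frl u\|_{L_p}\leq N\big(\|L_Ku-\lambda u\|_{L_p}+\|u\|_{L_p}\big) \label{fail_est}
\end{gather}
fails for some $u\in C_c^\infty$.
\end{theorem}

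\section{Auxiliary results} \label{sec_aux}

In this section, $N=N(d,p,K_0)$ unless indicated otherwise. We quote two classical results.

\begin{lemma} \label{lem_known}
$(i)$ \textup{(Weighted Mikhlin theorem \cite{KW79}.)} If $m$ is smooth away from $0$ and $|\xi|^{|\alpha|}|D^\alpha m(\xi)|\leq A$ for $|\alpha|\leq d+2$, then $\|m(D)f\|\leq NA\|f\|$.

$(ii)$ \textup{(Weighted Fefferman--Stein inequality \cite{AJ81}.)} For any sequence $(f_j)$, we have $\|(\bM f_j)\|\leq N\|(f_j)\|$.
\end{lemma}

For the dependence of the constants on $[w]_{A_p}$, see also \cite{H12,CMP12}.
Applying $(i)$ to $(1+|\xi|^2)^{-\sigma/2}$, $|\xi|^\sigma(1+|\xi|^2)^{-\sigma/2}$, and $(1+|\xi|^2)^{\sigma/2}/(1+|\xi|^\sigma)$ gives
\begin{equation} \label{eq_equiv}
N^{-1}\|u\|_{H^\sigma_{p,w}}\leq\|u\|+\|\frl u\|\leq N\|u\|_{H^\sigma_{p,w}}.
\end{equation}
We also use the elementary bound, obtained by summing over dyadic annuli,
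\begin{equation} \label{eq_max}
\int_{\bR^d}\frac{2^{jd}|f(z)|}{(1+2^j|x-z|)^{d+\gamma}}\,dz\leq N(d,\gamma)\bM f(x), \qquad \gamma>0,\quad j\in\bZ.
\end{equation}

Fix a real radial $\chi\in C_c^\infty(B_2)$ equal to $1$ on $B_1$, and put
\begin{equation*}
\varphi(\xi):=\chi(\xi)-\chi(2\xi), \qquad \widetilde\varphi(\xi):=\chi(\xi/2)-\chi(4\xi).
\end{equation*}
Then $\varphi$ is supported in $\{1/2\leq|\xi|\leq2\}$, while $\widetilde\varphi$ equals $1$ on that annulus and is supported in $\{1/4\leq|\xi|<4\}$.
Let $S_j:=\chi(2^{-j}D)$ and $\Delta_j:=\varphi(2^{-j}D)=S_j-S_{j-1}$.

\begin{lemma} \label{lem_LP}
For $f\in L_{p,w}$,
\begin{equation} \label{eq_LP1}
\|(\Delta_jf)\|\leq N\|f\|.
\end{equation}
For finitely many $f_j\in L_1\cap L_{p,w}$ with spectra in $\{2^{j-2}\leq|\xi|\leq2^{j+2}\}$,
\begin{equation} \label{eq_LP2}
\Big\|\sum_jf_j\Big\|\leq N\|(f_j)\|.
\end{equation}
\end{lemma}

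\begin{proof}
These are the usual Littlewood--Paley inequalities.
For \eqref{eq_LP1}, apply Lemma \ref{lem_known} $(i)$ to finite sums $\sum_j\pm\varphi(2^{-j}\xi)$ and average over the signs using Khintchine's inequality.
For \eqref{eq_LP2}, note that $\int f_jg\,dx=\int f_j\sum_{|i-j|\leq2}\Delta_ig\,dx$ for $g\in C_c^\infty$.
Sum over $j$, and use the Cauchy--Schwarz and H\"older inequalities together with \eqref{eq_LP1} in the dual space $L_{p',w^{1-p'}}$, whose weight belongs to $A_{p'}$.
\end{proof}

\section{Analysis of nonlocal operators} \label{sec_analysis}

In this section and the next, $N$ depends only on $d,p,K_0,\widetilde\sigma$, and also on $\nu,\Lambda$ where nondegeneracy is assumed.
In particular, it is independent of $\omega$, $\lambda$, and all frequency indices.

\subsection{Frozen kernels}

Call a bounded measurable real function $k=k(y)$ \emph{admissible} if it satisfies \eqref{eq_cancel} when $\sigma=1$, and set $|k|_*:=\sup|k|/(2-\sigma)$.
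No sign condition is imposed, so these functions form a vector space.
On $\cS$ we have $L_k=-\psi_k(D)$, where
\begin{equation*}
\psi_k(\xi):=\int_{\bR^d}\big(1+i\xi\cdot y^{(\sigma)}-e^{i\xi\cdot y}\big)k(y)\frac{dy}{|y|^{d+\sigma}}.
\end{equation*}
A change of variables, together with \eqref{eq_cancel} if $\sigma=1$, gives
\begin{equation} \label{eq_scale}
\psi_k(t\xi)=t^\sigma\psi_{k(\cdot/t)}(\xi), \qquad t>0.
\end{equation}
Call an admissible $k$ \emph{elliptic} if $|k|_*\leq\Lambda$ and $\operatorname{Re}\psi_k(\xi)\geq\nu|\xi|^\sigma/3$ for all $\xi$.
Admissibility, ellipticity, and $|k|_*$ are unchanged when $k$ is replaced by $k(\cdot/t)$.
Since $1-\cos s\geq s^2/3$ for $|s|\leq1$, Assumptions \ref{as_bound} and \ref{as_nonde} make every $K(x,\cdot)$ elliptic.

The following lemma is the heart of the proof. Put $\rho(x):=(1+|x|)^{-d-\sigma}$.

\begin{lemma} \label{lem_key}
Let $k$ be admissible and $\theta\in C_c^\infty(B_4)$.

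$(i)$ We have $|\cF^{-1}[\theta\psi_k]|\leq N|k|_*\|\theta\|_{C^{d+2}}\,\rho$.

$(ii)$ If $k$ is elliptic, $\theta$ is supported in $\{1/2\leq|\xi|\leq2\}$, and $\lambda\geq0$, then
\begin{equation*}
\Big|\cF^{-1}\Big[\frac{\theta}{\lambda+\psi_k}\Big]\Big|\leq N\|\theta\|_{C^{d+2}}\,\rho.
\end{equation*}
\end{lemma}

\begin{proof}
We may assume that $\|\theta\|_{C^{d+2}}=1$.
For $R\geq1$, separate the long jumps by writing $\psi_k=q-\hat\mu$, where
\begin{gather*}
\mu(y):=k(-y)|y|^{-d-\sigma}1_{\{|y|\geq R\}},
\\
q(\xi):=\int_{\bR^d}\big(1+i\xi\cdot y^{(\sigma)}-e^{i\xi\cdot y}1_{\{|y|<R\}}\big)k(y)\frac{dy}{|y|^{d+\sigma}}.
\end{gather*}
Then
\begin{equation} \label{eq_split}
|\mu|\leq N|k|_*\rho, \qquad \|\mu\|_{L_1}\leq N|k|_*R^{-\sigma}, \qquad \|q\|_{C^{d+2}(B_4)}\leq N|k|_*R^{d+2}.
\end{equation}
The first two bounds are immediate.
For the third, consider the bracket in the integral for $q$ and its $\xi$-derivatives of order at most $d+2$, with $|\xi|\leq4$.
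For $|y|<1$ they are bounded by $N|y|$ if $\sigma<1$, and by $N|y|^2$ if $\sigma\geq1$.
For $|y|\geq1$ they are bounded by $N(R^{d+2}+|y^{(\sigma)}|)$.
These bounds are integrable against $(2-\sigma)|y|^{-d-\sigma}dy$, uniformly in each range of $\sigma$.
As $\sigma\to2$, this is because $(2-\sigma)\int_{B_1}|y|^{2-d-\sigma}dy$ does not depend on $\sigma$.

We need two more estimates. Integration by parts gives
\begin{equation} \label{eq_parts}
|\check g|\leq N\|g\|_{C^{d+2}}\,\rho, \qquad g\in C_c^{d+2}(B_4).
\end{equation}
Next, if $x=z_0+\dots+z_n$, then $|z_i|\geq|x|/(n+1)$ for some $i$, and hence $\rho(z_i)\leq(n+1)^{d+2}\rho(x)$.
Split the convolution integral according to this index, bound the $i$th factor pointwise, and integrate the other $n$ factors. This yields, for $n\geq1$,
\begin{equation} \label{eq_conv}
\rho*|\mu|^{*n}\leq(n+1)^{d+2}\big(\|\mu\|_{L_1}^n+Nn|k|_*\|\mu\|_{L_1}^{n-1}\big)\rho.
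\end{equation}

$(i)$ Take $R=1$. Since $\cF^{-1}[\theta\psi_k]=\cF^{-1}[\theta q]-\check\theta*\mu$, the claim follows from \eqref{eq_split}, \eqref{eq_parts}, and \eqref{eq_conv} with $n=1$.

$(ii)$ Let $b:=\nu/36$, so that $\operatorname{Re}\psi_k\geq3b$ on the support of $\theta$.
Fix $R=R(d,\widetilde\sigma,\nu,\Lambda)$ so large that $\|\mu\|_{L_1}\leq b$.
On the support of $\theta$ we then have $|\hat\mu|\leq b$ and $|\lambda+q|\geq\operatorname{Re}q\geq2b$. Therefore
\begin{equation*}
\frac{\theta}{\lambda+\psi_k}=\sum_{n\geq0}g_n\hat\mu^n, \qquad g_n:=\frac{\theta}{(\lambda+q)^{n+1}},
\end{equation*}
and the series converges uniformly.
The derivatives of $\lambda+q$ do not involve $\lambda$, so the chain rule and \eqref{eq_split} give
\begin{equation*}
\|g_n\|_{C^{d+2}}\leq N(n+1)^{d+2}(2b)^{-n}.
\end{equation*}
By \eqref{eq_conv}, $\rho*|\mu|^{*n}\leq N(n+1)^{d+3}b^n\rho$. Using \eqref{eq_parts}, we conclude that
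\begin{equation*}
\Big|\cF^{-1}\Big[\frac{\theta}{\lambda+\psi_k}\Big]\Big|\leq\sum_{n\geq0}|\check g_n|*|\mu|^{*n}\leq N\sum_{n\geq0}(n+1)^{2d+5}2^{-n}\rho\leq N\rho. \qedhere
\end{equation*}
\end{proof}

From now on, given $u\in\cS_c$, we write
\begin{equation*}
v:=\frl u, \qquad u_j:=\Delta_ju, \qquad v_j:=\Delta_jv.
\end{equation*}
Note that $u_j=v_j=0$ for all large $j$.

\begin{corollary} \label{cor_block}
Let $u\in\cS_c$, $j\in\bZ$, and let $k$ be admissible.

$(i)$ At every point, $|L_ku_j|\leq N|k|_*\bM v_j$ and $|L_kS_ju|\leq N|k|_*2^{j\sigma}\bM u$.

$(ii)$ If $k$ is elliptic and $\lambda\geq0$, then $v_j=G*(\lambda-L_k)u$, where $G$ has spectrum in $\{2^{j-1}\leq|\xi|\leq2^{j+1}\}$ and $|G(z)|\leq N2^{jd}\rho(2^jz)$.
\end{corollary}

\begin{proof}
Put $\eta:=2^{-j}\xi$ and $\kappa:=k(2^{-j}\cdot)$. By \eqref{eq_scale}, $\psi_k(\xi)=2^{j\sigma}\psi_\kappa(\eta)$. Hence
\begin{gather*}
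\cF[L_ku_j](\xi)=-|\eta|^{-\sigma}\widetilde\varphi(\eta)\psi_\kappa(\eta)\,\hat v_j(\xi),
\qquad
\cF[L_kS_ju](\xi)=-2^{j\sigma}\chi(\eta)\psi_\kappa(\eta)\,\hat u(\xi),
\\
\hat v_j(\xi)=\frac{|\eta|^\sigma\varphi(\eta)}{2^{-j\sigma}\lambda+\psi_\kappa(\eta)}\,\cF[(\lambda-L_k)u](\xi).
\end{gather*}
Apply Lemma \ref{lem_key} to $\kappa$ with $\theta=|\cdot|^{-\sigma}\widetilde\varphi$, $\chi$, and $|\cdot|^\sigma\varphi$, whose $C^{d+2}$ norms are bounded uniformly in $\sigma$.
This proves $(ii)$ and, by \eqref{eq_max}, also $(i)$.
\end{proof}

\subsection{Variable kernels}

Let $K$ satisfy Assumptions \ref{as_bound} and \ref{as_dini}.
The value of $L_Ku$ at $x$ involves only $K(x,\cdot)$, so Corollary \ref{cor_block} $(i)$ applies to variable kernels point by point.
For $j\geq1$, smooth $K$ in the first variable by setting
\begin{equation*}
K_j(x,y):=\int_{\bR^d}\check\chi(t)K(x-2^{3-j}t,y)\,dt.
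\end{equation*}
Each $K_j(x,\cdot)$ is admissible with $|K_j(x,\cdot)|_*\leq N\Lambda$, and each $K_j(\cdot,y)$ has spectrum in $\{|\xi|\leq2^{j-2}\}$.
Going from $x$ to $z$ in steps of length at most $2^{-j}$ shows that
$|K(z,\cdot)-K(x,\cdot)|_*\leq(1+2^j|x-z|)\omega(2^{-j})$.
Since $\check\chi\in\cS$ has integral $1$, it follows that
\begin{equation} \label{eq_freeze}
|K_j(z,\cdot)-K(x,\cdot)|_*\leq N\min\big\{\Lambda,\ (1+2^j|x-z|)\,\omega(2^{-j})\big\}.
\end{equation}

\begin{lemma} \label{lem_para}
Let $u\in\cS_c$, let $J\geq0$ be an integer, and let $\Omega_J$ be as in \eqref{eq_Omega}. Then
\begin{equation} \label{eq_para}
L_Ku=\sum_{j>J}L_{K_j}u_j+E,
\end{equation}
where $L_{K_j}u_j$ has spectrum in $\{2^{j-2}\leq|\xi|\leq2^{j+2}\}$. Moreover,
\begin{gather}
\|E\|\leq N\Omega_J\|v\|+N\Lambda4^J\|u\|, \label{eq_E}
\\
\|L_Ku\|\leq N(\Lambda+\Omega_J)\|v\|+N\Lambda4^J\|u\|. \label{eq_L}
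\end{gather}
\end{lemma}

\begin{proof}
As $u=S_Ju+\sum_{j>J}u_j$, identity \eqref{eq_para} holds with
\begin{equation*}
E:=L_KS_Ju+\sum_{j>J}L_{K-K_j}u_j.
\end{equation*}
By Corollary \ref{cor_block} $(i)$, \eqref{eq_freeze} with $z=x$, and the Cauchy--Schwarz inequality,
\begin{equation*}
|E|\leq N\Lambda4^J\bM u+N\Omega_J\Big(\sum_{j>J}(\bM v_j)^2\Big)^{1/2}.
\end{equation*}
Lemma \ref{lem_known} $(ii)$ and \eqref{eq_LP1} give $\|\bM u\|\leq N\|u\|$ and $\|(\bM v_j)\|\leq N\|v\|$. This proves \eqref{eq_E}.

For fixed $y$, the spectrum of $K_j(\cdot,y)\delta_yu_j$ lies within distance $2^{j-2}$ of the annulus $\{2^{j-1}\leq|\xi|\leq2^{j+1}\}$.
By \eqref{eq_crude}, the integral in $y$ converges in $L_1$, so $L_{K_j}u_j$ has the stated spectrum.
Thus \eqref{eq_LP2} and Corollary \ref{cor_block} $(i)$ give
\begin{equation*}
\Big\|\sum_{j>J}L_{K_j}u_j\Big\|\leq N\Lambda\|(\bM v_j)\|\leq N\Lambda\|v\|,
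\end{equation*}
and \eqref{eq_L} follows.
\end{proof}

\section{Proof of the main results} \label{sec_proof}

\subsection{Boundedness}

\begin{proof}[Proof of Theorem \ref{thm_bound}]
For $u\in\cS_c$, estimate \eqref{est_bound} follows from \eqref{eq_L} with $J=0$, the bound $\Omega_0\leq N_\omega/\log2$, and \eqref{eq_equiv}.
It passes to $u\in\cS$ by \eqref{eq_crude} and Fatou's lemma, and then to $H^\sigma_{p,w}$ by density.
\end{proof}

\subsection{The a priori estimate and solvability}

\begin{proof}[Proof of Theorem \ref{thm_dini}]
Let $u\in\cS_c$, $\lambda\geq0$, and $f:=L_Ku-\lambda u$.
Take $E$ from Lemma \ref{lem_para}, with $J$ to be chosen below, and put $\gamma:=\sigma_0/2\in(0,1)$.

\textbf{Step 1.} We claim that, for $j\geq J+3$,
\begin{equation} \label{eq_point}
|v_j|\leq N\sum_{|i-j|\leq3}\big(\bM\Delta_i(E-f)+\Omega_J^\gamma\,\bM\bM v_i\big) \quad \text{on } \bR^d.
\end{equation}
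Fix a point $x$, let $k:=K(x,\cdot)$, and take $G$ from Corollary \ref{cor_block} $(ii)$. By \eqref{eq_para},
\begin{equation*}
(\lambda-L_k)u=(E-f)-L_kS_Ju+\sum_{i>J}L_{K_i-k}u_i,
\end{equation*}
where all terms are in $L_1$.
The spectrum of $G$ is disjoint from that of $L_kS_Ju$, and from that of $L_{K_i-k}u_i$ when $|i-j|>3$. Hence
\begin{equation*}
v_j(x)=G*(E-f)(x)+\sum_{i>J,\ |i-j|\leq3}G*(L_{K_i-k}u_i)(x).
\end{equation*}
Since $G=(\Delta_{j-1}+\Delta_j+\Delta_{j+1})G$, the first term is at most $N\sum_{|i-j|\leq1}\bM\Delta_i(E-f)(x)$ in absolute value, by \eqref{eq_max}.
For the other terms, Corollary \ref{cor_block} $(i)$, \eqref{eq_freeze}, and the inequality $\min\{\Lambda,a\}\leq\Lambda^{1-\gamma}a^\gamma$ give
\begin{equation*}
|L_{K_i-k}u_i(z)|\leq N\Omega_J^\gamma(1+2^j|x-z|)^\gamma\,\bM v_i(z).
\end{equation*}
Because $\sigma-\gamma\geq\gamma$, the decay of $G$ and \eqref{eq_max} yield
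\begin{equation*}
|G*(L_{K_i-k}u_i)(x)|\leq N\Omega_J^\gamma\,\bM\bM v_i(x).
\end{equation*}
The constants do not depend on $x$, so \eqref{eq_point} follows.

\textbf{Step 2.} We prove \eqref{est_main}.
Write $v=S_{J+2}v+\sum_{j\geq J+3}v_j$.
Lemma \ref{lem_known} $(i)$, applied to $|\xi|^\sigma\chi(2^{-J-2}\xi)$, gives $\|S_{J+2}v\|\leq N4^J\|u\|$.
For the sum we use, in turn, \eqref{eq_LP2}, \eqref{eq_point}, Lemma \ref{lem_known} $(ii)$, and \eqref{eq_LP1}. With \eqref{eq_E}, this gives
\begin{align*}
\|v\|&\leq N4^J\|u\|+N\|E-f\|+N\Omega_J^\gamma\|v\|
\\
&\leq N4^J\|u\|+N\|f\|+N(\Omega_J+\Omega_J^\gamma)\|v\|.
\end{align*}
Fix $J$ so large that $\Omega_J\leq1$ and the last coefficient is at most $1/2$.
As $\|v\|<\infty$, we obtain $\|v\|\leq N\|f\|+N4^J\|u\|$.
By the equation and \eqref{eq_L}, the same bound holds for $\lambda\|u\|\leq\|f\|+\|L_Ku\|$. Thus
\begin{equation*}
\|v\|+\lambda\|u\|\leq N_1\|f\|+N_14^J\|u\|, \qquad N_1=N_1(d,p,K_0,\nu,\Lambda,\widetilde\sigma).
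\end{equation*}
For $\lambda\geq\lambda_0:=2N_14^J$, this is \eqref{est_main} with $N=2N_1$.
By density and Theorem \ref{thm_bound}, the estimate holds for all $u\in H^\sigma_{p,w}$. Uniqueness follows.

\textbf{Step 3.} We prove existence.
For $t\in[0,1]$, let $K^t:=(1-t)(2-\sigma)\Lambda+tK$.
Since $K\leq K^t\leq(2-\sigma)\Lambda$, these kernels satisfy the three assumptions with the same $\Lambda$, $\nu$, and $\omega$.
So for $\lambda\geq\lambda_0$, the operators $\lambda-L_{K^t}:H^\sigma_{p,w}\to L_{p,w}$ are bounded, and they are bounded below uniformly in $t$ by \eqref{est_main} and \eqref{eq_equiv}.

The kernel $K^0$ is constant, so its symbol is $c|\xi|^\sigma$ for some $c>0$. Therefore
\begin{equation*}
(\lambda-L_{K^0})(1-\Delta)^{-\sigma/2}=m(D), \qquad m(\xi):=\frac{\lambda+c|\xi|^\sigma}{(1+|\xi|^2)^{\sigma/2}}.
\end{equation*}
Lemma \ref{lem_known} $(i)$ applies to both $m$ and $1/m$, so $\lambda-L_{K^0}$ is onto.
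By the method of continuity, so is $\lambda-L_{K^1}=\lambda-L_K$.
\end{proof}

\section{A counterexample with a uniformly continuous kernel} \label{sec_counter}

The kernel below is that of \cite{Ryu26}, which comes from \cite{L26}, up to inessential changes.
We test it on functions with compact spectrum, so that no cutoff is needed.
Here $w=1$, and $N$ may depend on anything except the summation indices and $m$.

\begin{proof}[Proof of Theorem \ref{thm_counter}]
\textbf{Step 1.} We construct the kernel.
Let $c>0$ be the constant for which $L_c=-\frl$, and put
\begin{equation*}
\Psi(y):=|y|^{d+\sigma}\cF^{-1}\big[|\cdot|^\sigma\widetilde\varphi\big](y), \qquad b_j(x):=\cos(2^jx_1).
\end{equation*}
The function $\Psi$ is real, even, and uniformly continuous.
Also $|\Psi(y)|\leq N\min\{|y|,|y|^{-1}\}$, so that $\sum_j|\Psi(2^jy)|\leq N$.
Choose $n_m\in3\bN$ and finite sets $I_m\subset3\bN$, for $m\geq1$, such that
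\begin{equation*}
n_m<\min I_m\leq\max I_m<n_{m+1}, \qquad A_m:=\sum_{j\in I_m}j^{-1}\geq m.
\end{equation*}
Define
\begin{equation*}
K(x,y):=c+\varepsilon\sum_{m\geq1}b_{n_m}(x)\sum_{j\in I_m}j^{-1/2}b_j(x)\Psi(2^jy),
\end{equation*}
with $\varepsilon>0$ so small that $c/2\leq K\leq2c$.
As $K$ is even in $y$, Assumptions \ref{as_bound} and \ref{as_nonde} hold.
The series converges uniformly because $j^{-1/2}\to0$, so $K$ is uniformly continuous.

The function $\Psi(2^jy)|y|^{-d-\sigma}$ is even, belongs to $\cS$, has integral zero, and has Fourier transform $|\xi|^\sigma\widetilde\varphi(2^{-j}\xi)$.
Thus, for $u\in\cS$ and $v=\frl u$, dominated convergence gives
\begin{equation} \label{eq_LK}
L_Ku=-v+\varepsilon\sum_{m\geq1}b_{n_m}\sum_{j\in I_m}j^{-1/2}b_j\,\widetilde\varphi(2^{-j}D)v.
\end{equation}

\textbf{Step 2.} We construct the test functions.
Fix a real nonzero $g\in\cS$ with spectrum in $B_1$.
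For $j\geq3$, the spectrum of $b_jg$ lies in $\{7/8\leq2^{-j}|\xi|\leq9/8\}$.
Hence $\widetilde\varphi(2^{-i}D)(b_jg)=1_{\{i=j\}}b_jg$ for $i,j\in3\bN$.
For finite sums over $j\geq3$, \eqref{eq_LP2} gives
\begin{equation} \label{eq_lac}
\Big\|\sum_jt_jb_jg\Big\|\leq N\Big(\sum_j|t_j|^2\Big)^{1/2}.
\end{equation}
Moreover, $2b_j^2=1+b_{j+1}$ and $\int b_{j+1}g^2dx=0$. So $\frac12\int g^2dx=\int b_j^2g^2dx\leq\|b_jg\|\,\|g\|_{L_{p'}}$, and $\|b_jg\|$ is bounded below.
Put
\begin{equation*}
h_m:=\frac{2}{\varepsilon A_m}\sum_{j\in I_m}j^{-1/2}b_jg, \quad U_m:=(-\Delta)^{-\sigma/2}h_m, \quad V_m:=(-\Delta)^{-\sigma/2}(b_{n_m}g).
\end{equation*}
Then $U_m,V_m\in\cS$, and $\|h_m\|\leq NA_m^{-1/2}\to0$ by \eqref{eq_lac}.
Young's inequality, applied to the multiplier $|\xi|^{-\sigma}\widetilde\varphi(2^{-j}\xi)$, gives $\|(-\Delta)^{-\sigma/2}(b_jg)\|\leq N2^{-j\sigma}$.
Hence $\|U_m\|+\|V_m\|\to0$.
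By \eqref{eq_LK},
\begin{equation*}
L_KV_m=-b_{n_m}g, \qquad L_KU_m=b_{n_m}g-h_m+\frac{b_{n_m}}{A_m}\sum_{j\in I_m}j^{-1}b_{j+1}g,
\end{equation*}
and the last two terms tend to zero in $L_p$ by \eqref{eq_lac}.

\textbf{Step 3.} We have $\|U_m\|_{H^\sigma_p}\to0$ by \eqref{eq_equiv}, while $\|L_KU_m\|$ does not tend to zero.
So \eqref{fail_bound} fails on $\cS$.
For $u=U_m+V_m$, both $\|u\|$ and $\|L_Ku\|$ tend to zero, while $\|\frl u\|=\|h_m+b_{n_m}g\|$ does not.
So \eqref{fail_est} fails on $\cS$.
By \eqref{eq_crude}, every norm in these two inequalities is continuous on $\cS$. They therefore fail on the dense subspace $C_c^\infty$ as well.
\end{proof}

\end{document}
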